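# Shorter linear index codes for graphs of bounded minrank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $n$-vertex graph of minrank at most $k$ over $\mathbb F_2$, we find a linear index code of length $\tilde O(n^{1-4/(3k+4)})$ in randomized polynomial time. Earlier algorithms have exponent $1-1/(k-O(1))$. For $k=3$ we obtain length $O(n^{0.1797})$. This improves both the exponent $0.2574$ of Chlamtáč and Haviv and the exponent $0.1996$ that follows from recent work on rounding vector colorings.

## 1. Introduction

The minimum length of a binary linear index code for an undirected side-information graph $\Gamma$ is $\operatorname{minrk}_2(\Gamma)$ [BBJK]. As in [CH], we work with the complement $G=\overline\Gamma$.

A *label* is a pair $a=(u_a,v_a)\in\mathbb F_2^k\times\mathbb F_2^k$ with $\langle u_a,v_a\rangle=1$. Write $M(a,b)=\langle u_a,v_b\rangle$. Two labels are *adjacent* if $M(a,b)=M(b,a)=0$. A *$k$-representation* of $G$ gives each vertex a label so that adjacent vertices get adjacent labels. Such a representation exists exactly when $\operatorname{minrk}_2(\Gamma)\le k$ [P]. Our algorithms are not given the representation.

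A proper $c$-coloring of $G$ gives a linear index code of length $c$: send the XOR of each color class. All codes below are obtained this way.

### Previous results

Chlamtáč and Haviv [CH] proved that $k$-representable graphs are vector $\kappa_k$-colorable, where
$$\kappa_k=2^{k/2}+1-2^{1-k/2}.$$
They obtained length $\tilde O(n^{0.2574})$ for $k=3$. For general $k$ they obtained $\tilde O(n^{1-g(k)})$, where
$$g(2)=1,\qquad \frac1{g(k)}=1+\frac{1-2/\kappa_k}{g(k-1)}.\tag{1}$$
Since $\kappa_k$ grows exponentially, $1/g(k)=k-O(1)$. This is within an additive constant of the value $k-1$ given by Wigderson's neighborhood recursion [W]. I know of no later improvement stated for this problem, and these are still the bounds quoted in [X].

A better baseline follows from a recent theorem of Deguchi, Kawarabayashi, Yoneda and Yoneda [DKYY]. In a vector $\kappa$-colorable graph of maximum degree at most $n^\beta$, they find an independent set of size $n^{h_\kappa(\beta)-o(1)}$, where
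$$h_\kappa(\beta)=\begin{cases}1-(1-2/\kappa)\beta,&\beta\le 1-2/\kappa,\\[2pt] (2+2\beta)/(2+\kappa\beta),&\beta>1-2/\kappa.\end{cases}$$
Neighborhoods in a $k$-representable graph are $(k-1)$-representable [CH, Lemma 2.8]. One can therefore either round or recurse into a large neighborhood. This gives length $O(n^{1-g_k+\varepsilon})$, where $g_2=1$ and
$$g_k=\beta g_{k-1}=h_{\kappa_k}(\beta)\quad\text{for the unique such }\beta\in(0,1).\tag{2}$$

We treat (2) as known. It gives $1-g_3=1-\sqrt{2/\kappa_3}=0.1995\ldots$. For large $k$ we have $g_k\ge 1/(k-1)>4/\kappa_k$, so the first branch of $h$ applies and (2) reduces to (1). Thus we still have $1/g_k=k-O(1)$.

The exponent $0.1537$ that [DKYY] obtain for 3-colorable graphs does not apply here, because 3-representable graphs need not even be vector 3-colorable [CH].

### New results

**Theorem 1.** For every fixed $k\ge3$, a randomized polynomial-time algorithm, given an $n$-vertex graph of minrank at most $k$, finds a linear index code of length $\tilde O\big(n^{1-4/(3k+4)}\big)$.

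**Theorem 2.** Let $f_0=\frac12-\frac1{\kappa_3}=\frac{11-6\sqrt2}{14}=0.17962\ldots$. For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm, given an $n$-vertex graph of minrank at most 3, finds a linear index code of length $O(n^{f_0+\varepsilon})$.

| Exponent of the code length | $k=3$ | large $k$ |
|---|---|---|
| [CH] | $0.2574$ | $1-1/(k-O(1))$ |
| [CH] combined with [DKYY] | $0.1996$ | $1-1/(k-O(1))$ |
| This paper | $0.1797$ | $1-1/(\frac34k+1)$ |

Since $h_\kappa$ is continuous and strictly decreasing, the value $g_k$ in (2) is strictly increasing in $g_{k-1}$. Starting (2) from Theorem 2 therefore strictly improves the baseline for **every** $k\ge3$.

**Methods and credit.** Theorem 1 uses dependent random choice [FS] to pass to common neighborhoods of vertices with prescribed labels. Over $\mathbb F_2$, certain pairs of labels lower the rank by three at the cost of two neighborhood steps. When no such pair is available, Ky Fan's lemma gives a common neighborhood that is almost colorable with few colors. Topological arguments about minrank go back to [H, AM], and our labeling is in the style of [M].

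Theorem 2 carries the dense-graph methods of Blum [B], Kawarabayashi and Thorup [KT], and Kawarabayashi, Thorup and Yoneda [KTY] from 3-colorings to 3-representations. We prove all the required versions in full.

## 2. Tools

A *vector $\kappa$-coloring* assigns unit vectors to the vertices, with inner product at most $-1/(\kappa-1)$ on every edge. It can be computed to arbitrary accuracy by semidefinite programming [KMS]. The slack in our exponents absorbs the error. Logarithms are base 2.

We use four results without proof.

**Fact A** [CH, Theorem 3.10]. Every $k$-representable graph is vector $\kappa_k$-colorable.

**Fact B** [DKYY, Theorem 2]. Fix real numbers $\kappa>2$ and $\beta\in(0,1]$. Given a vector $\kappa$-coloring of an $n$-vertex graph of maximum degree at most $n^\beta$, one can find an independent set of size $n^{h_\kappa(\beta)-o(1)}$ in randomized polynomial time.

**Fact C** [AK]. Fix an integer $c\ge3$. If an $n$-vertex graph has an independent set of size $n/c+m$, then one of size $\tilde\Omega(m^{3/(c+1)})$ can be found in randomized polynomial time.

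**Fact D** (Ky Fan's lemma [F]; see [AHM, Lemma 1]). Consider the pairs $(P,Q)\ne(\emptyset,\emptyset)$ of disjoint subsets of an $m$-element set, ordered by componentwise inclusion. Let $\lambda$ assign a nonzero integer to each pair. Suppose that $\lambda(Q,P)=-\lambda(P,Q)$ and that no two comparable pairs have opposite values. Then there is a chain of $m$ pairs on which $|\lambda|$ takes $m$ distinct values.

Theorem 1 uses only Facts C and D.

**Saturation.** To *$d$-saturate* a graph $G$, greedily construct an edge-maximal spanning subgraph $F$ of maximum degree at most $d$. Let $U$ be the set of vertices of $F$-degree less than $d$. By maximality $G[U]=F[U]$, so $G[U]$ has maximum degree less than $d$.

## 3. General $k$: proof of Theorem 1

### 3.1 The algorithm

Put $L=3k/4+1$ and $p=n^{-1/L}$. It suffices to find an independent set of size $\tilde\Omega(1/p)$. Repeatedly removing such sets gives a coloring with $\tilde O(n^{1-1/L})$ colors.

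We build a tree whose nodes are nonempty vertex sets, each with an integer *cost*. The root is $V(G)$, of cost 0.

At a node $S$ of cost $t$, put $d_S=\lceil p|S|\rceil$ and $d_S$-saturate $G[S]$, obtaining $F_S$ and $U_S$. For every $r\ge1$ with $t+r\le L$ and every $(x_1,\dots,x_r)\in S^r$, the set
$$N_{F_S}(x_1)\cap\dots\cap N_{F_S}(x_r),$$
if nonempty, is a child of cost $t+r$. The tree has $n^{O(k)}$ nodes.

**Proposition 3.** If $G$ is $k$-representable and $n$ is sufficiently large, some node $S$ satisfies one of the following.

- **(a)** $|U_S|/d_S\ge 1/(p\log n)$.
- **(b)** For some integer $2\le q\le k$, we have $|S|\ge p^{-(q+2)/3}/\log n$ and $\alpha(G[S])\ge |S|/(q+\frac12)$.

In case (a), the greedy algorithm on $G[U_S]$ finds an independent set of size $\tilde\Omega(1/p)$. In case (b), Fact C with $c=q+1$ does so. The algorithm runs these procedures at every node and keeps the largest output. It remains to prove the proposition.

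### 3.2 Attainable label sets

Suppose there is a sequence of counterexamples with $n\to\infty$, and fix a representation of each. To avoid repeatedly passing to subsequences, take all limits along a fixed nonprincipal ultrafilter. In the rest of this section, $o(1)$ means limit zero and $\Omega(1)$ means a positive, possibly infinite, limit. Choices need only be defined on a set of indices in the ultrafilter.

Call a set $H$ of labels *attainable at cost $t$* if there is a sequence of nodes $S$ of cost $t$ such that:

- $|S|=\Omega(np^t)$;
- $H$ is exactly the set of labels whose relative frequency in $S$ has a positive limit.

There are finitely many labels. Hence $H\neq\emptyset$, and all but $o(|S|)$ vertices of $S$ have labels in $H$. The roots show that some set is attainable at cost 0.

For a set $A$ of labels, let $A^\perp$ be the set of labels adjacent to every member of $A$.

**Lemma 4.** Let $H$ be attainable at cost $t\le L-1$, and let $b\in H$. There is a set $H'\subseteq H\cap b^\perp$, attainable at cost $t+1$, with the following property. For all $a_1,\dots,a_r\in H'$ with $t+r\le L$, some $H''$ attainable at cost $t+r$ satisfies
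$$b\in H''\subseteq H\cap\{a_1,\dots,a_r\}^\perp .$$

*Proof.* Let $S$ witness that $H$ is attainable, and write $F=F_S$ and $d=d_S$. Since $p|S|=\Omega(1)$, we have $d=O(p|S|)$. As (a) fails, $|U_S|=o(|S|)$.

Let $B\subseteq S$ consist of the vertices with labels outside $H$, and put $\delta=\max(|B|/|S|,1/n)=o(1)$. At most $\sqrt\delta|S|$ vertices have more than $\sqrt\delta\, d$ $F$-neighbors in $B$. Let $Y$ consist of the vertices that have label $b$, have $F$-degree $d$, and have at most $\sqrt\delta\,d$ $F$-neighbors in $B$. Then $|Y|=\Omega(|S|)$.

For $y\in Y$, let $\mu_y$ be the distribution of labels in $N_F(y)$. There is a distribution $\mu$ such that every neighborhood of $\mu$ contains $\mu_y$ for $\Omega(|Y|)$ vertices $y$. Otherwise, by compactness, finitely many open sets, each accounting for $o(|Y|)$ vertices, would cover the probability simplex.

Let $H'$ be the support of $\mu$. Choosing $y\in Y$ with $\mu_y$ closest to $\mu$ gives $\mu_y\to\mu$. The children $N_F(y)$ then show that $H'$ is attainable at cost $t+1$. The definition of $Y$ gives $H'\subseteq H\cap b^\perp$.

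Now fix $a_1,\dots,a_r\in H'$. If $r=0$, take $H''=H$. Otherwise, for $X\in S^r$ let $C(X)$ be its common $F$-neighborhood. For $\Omega(|S|)$ vertices $y\in Y$ we have $\mu_y(a_j)\ge\mu(a_j)/2$ for all $j$. So for a constant $c>0$,
$$\sum_{X\text{ labeled }(a_1,\dots,a_r)}|C(X)\cap Y|\ \ge\ c|S|d^r .$$
Define
$$\Phi(X)=|C(X)|+\frac{|C(X)\cap B|}{\delta}+|S|\Big(\frac d{|S|}\Big)^r .$$
Since $F$ has maximum degree at most $d$, we have $\sum_{X\in S^r}\Phi(X)\le3|S|d^r$. Hence some $X$ labeled $(a_1,\dots,a_r)$ satisfies $|C(X)\cap Y|\ge\frac c3\Phi(X)$.

The child $C(X)$ has size at least $\frac c3|S|p^r$. At least a $c/3$ fraction of its vertices have label $b$, and at most a $3\delta/c$ fraction lie in $B$. All its labels are adjacent to $a_1,\dots,a_r$. These children give the required $H''$. ∎

### 3.3 Lowering the rank by three at cost two

Let $M[H]$ be the matrix $(M(a,b))_{a,b\in H}$, and let $\rho(H)$ be its rank over $\mathbb F_2$. By a rank factorization, we may regard the vectors $u_a,v_a$ for $a\in H$ as lying in $\mathbb F_2^{\rho(H)}$, without changing $M[H]$. For $b\in H$, the block-diagonal submatrix on $\{b\}\cup(H\cap b^\perp)$ shows that
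$$\rho(H\cap b^\perp)\le\rho(H)-1.\tag{3}$$

Call $a,a'\in H$ a *degenerate pair of $H$* if $M(a,a')=M(a',a)=1$, their rows in $M[H]$ differ, and their columns in $M[H]$ differ.

**Lemma 5.** For a degenerate pair, $\rho(H\cap\{a,a'\}^\perp)\le\rho(H)-3$.

*Proof.* Work in $\mathbb F_2^{\rho(H)}$ and put $Z=H\cap\{a,a'\}^\perp$. The vectors $v_a,v_{a'}$ are distinct and nonzero, so the space $E$ orthogonal to both has dimension $\rho(H)-2$. It contains $u_z$ for all $z\in Z$. It also contains the nonzero vector $u_a+u_{a'}$.

The linear map $u\mapsto(\langle u,v_z\rangle)_{z\in Z}$ on $E$ sends $u_a+u_{a'}$ to zero. Its image therefore has dimension at most $\rho(H)-3$, and it contains every row of $M[Z]$. ∎

**Lemma 6.** Some set $H_0$, attainable at a cost $t_0$, has no degenerate pair and satisfies
$$\rho(H_0)+1\le\tfrac43(L-t_0).\tag{4}$$

*Proof.* Choose the largest $t$ for which some $H$ attainable at cost $t$ has $\rho(H)\le k-4t/3$. The value $t=0$ qualifies.

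Since $\rho(H)\ge1$, we have $t+1\le L$. Apply Lemma 4 with any $b\in H$ to obtain $H'$. By (3),
$$1\le\rho(H')\le k-4t/3-1.$$
In particular $t+2\le L$.

A degenerate pair of $H'$ would also be one of $H$. Lemmas 4 and 5 would then give a set attainable at cost $t+2$ of rank at most $\rho(H)-3\le k-4(t+2)/3$. This contradicts the choice of $t$. So $H_0=H'$ and $t_0=t+1$ have the required properties. ∎

### 3.4 A balancing lemma

**Lemma 7.** Let $W$ be a vector space of dimension $e$ over $\mathbb F_2$. Let $J\mapsto W(J)$ be an inclusion-preserving map from the subsets of an $m$-element set to the subspaces of $W$. Then there are disjoint sets $P,Q$ with
$$W(P)=W(Q),\qquad |P|+|Q|\ge m-2\big(e-\dim W(P)\big).$$

*Proof.* Fix total orders on the ground set and on the subspaces of $W$. Call a disjoint pair $(P,Q)$ *balanced* if $W(P)=W(Q)$. For $(P,Q)\neq(\emptyset,\emptyset)$ define $\lambda$ as follows.

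- If the pair is balanced, put $\lambda=\pm(|P|+|Q|)$. The sign is positive exactly when $\min(P\cup Q)\in P$.
- Otherwise put $\lambda=\pm(m+\dim W(P)+\dim W(Q))$. The sign is positive exactly when $W(P)$ precedes $W(Q)$.

Swapping $P$ and $Q$ negates $\lambda$. Balanced pairs have $|\lambda|\le m$, and the others have $|\lambda|>m$. Two comparable balanced pairs with equal $|\lambda|$ are equal. Two comparable unbalanced pairs with equal $|\lambda|$ have the same ordered pair of subspaces, and hence the same sign.

Fact D gives a chain $(P_j,Q_j)$, $1\le j\le m$, with distinct values of $|\lambda|$. Necessarily $|P_j|+|Q_j|=j$. Prepend the balanced pair $(P_0,Q_0)=(\emptyset,\emptyset)$, and let $j$ be the last balanced index. The $m-j$ later pairs have distinct dimension sums, all greater than $2\dim W(P_j)$ and at most $2e$. Thus $m-j\le2(e-\dim W(P_j))$. ∎

### 3.5 Proof of Proposition 3

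Take $H_0$ and $t_0$ from Lemma 6. Put
$$\rho=\rho(H_0),\qquad L_0=L-t_0,\qquad m=\lfloor L_0\rfloor+1.$$

**A clique of labels.** Repeated use of Lemma 4 gives sets $H_0\supseteq H_1\supseteq\dots\supseteq H_{m-1}$ and labels $b_i\in H_i$. Here $H_i$ is attainable at cost $t_0+i$, and $H_{i+1}$ is the set $H'$ that the lemma provides for $(H_i,b_i)$.

The labels $b_0,\dots,b_{m-1}$ are pairwise adjacent, so their submatrix of $M$ is the identity. Work in $\mathbb F_2^\rho$. The space
$$W=\{w:\langle w,v_{b_j}\rangle=0\text{ for all }j\}$$
has dimension $e=\rho-m\ge0$. By (4), $\rho+1<4m/3$, and therefore
$$m\ge3e+4.\tag{5}$$
For $a\in H_0$, put $\sigma(a)=\{j:M(a,b_j)=1\}$. Then
$$u_a=w_a+\sum_{j\in\sigma(a)}u_{b_j}\qquad\text{with }w_a\in W.\tag{6}$$

**Matching two spans.** For $J\subseteq\{0,\dots,m-1\}$ and $0\le i\le e+1$, define
$$W_i(J)=\operatorname{span}\{w_a: a\in H_i,\ \sigma(a)\subseteq J\}.$$
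These spaces increase with $J$ and decrease with $i$.

Let $i(J)$ be the least $i\ge0$ with $\dim W_{i+1}(J)\ge e-i$. It exists and is at most $e$. For $i=i(J)$ we also have $\dim W_i(J)\le e-i$. This is trivial if $i=0$, and follows from minimality otherwise. Hence
$$W(J):=W_{i(J)}(J)=W_{i(J)+1}(J)\quad\text{has dimension }e-i(J).$$
Enlarging $J$ cannot increase $i(J)$, so $J\mapsto W(J)$ preserves inclusion.

Apply Lemma 7. The resulting sets $P,Q$ have a common value $i=i(P)=i(Q)$, and
$$W_i(Q)=W_{i+1}(P),\qquad |P|+|Q|\ge m-2i.\tag{7}$$
The same holds with $P$ and $Q$ exchanged. We may therefore assume that $Q'=\{j\in Q:j>i\}$ has size
$$q\ge\frac{m-2i-(i+1)}2=\frac{m-3i-1}2.\tag{8}$$
By (5), $2\le q\le k$.

**The final node.** Choose $e-i$ labels $a\in H_{i+1}$ with $\sigma(a)\subseteq P$ whose vectors $w_a$ form a basis of $W_{i+1}(P)$. Call this set of labels $A$.

Apply the second part of Lemma 4 for $(H_i,b_i)$ to the labels of $A$ together with all $b_j$ such that $j>i$ and $j\notin Q'$. All these labels lie in $H_{i+1}$. The resulting set contains $b_i$, so we can apply Lemma 4 to it once more, with $b=b_i$. This gives an attainable set
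$$H^*\subseteq H_i\cap A^\perp\cap\{b_j:j\notin Q'\}^\perp$$
at cost
$$t^*=(t_0+i)+(e-i)+(m-i-1-q)+1=t_0+\rho-i-q .$$
These applications stay within the cost limit $L$. Indeed, (8) and (4) give
$$L-t^*-\frac{q+2}3=L_0-\rho+i+\frac{2q-2}3\ \ge\ L_0-\rho+\frac m3-1\ \ge\ 0.\tag{9}$$

**The labels in $H^*$ can be properly $q$-colored.** Let $z\in H^*$. For $a\in A$, the set $\sigma(a)\subseteq P$ is disjoint from $Q'$. Hence $v_z$ is orthogonal to $u_a$ and to every $u_{b_j}$ with $j\in\sigma(a)$. By (6) it is orthogonal to $w_a$. It is thus orthogonal to all of $W_{i+1}(P)$.

On the other hand, $z\in H_i$ and $\sigma(z)\subseteq Q$. By (7), $w_z\in W_{i+1}(P)$. Therefore $\langle w_z,v_z\rangle=0$, and (6) gives
$$1=\langle u_z,v_z\rangle=\sum_{j\in Q'}M(z,b_j)M(b_j,z).$$
Color $z$ with some $j\in Q'$ for which $M(z,b_j)=M(b_j,z)=1$.

Suppose $z$ and $z'$ both have color $j$. Since $H_0$ has no degenerate pair, $z$ and $b_j$ have equal rows or equal columns in $M[H_0]$. In the first case $M(z,z')=M(b_j,z')=1$. In the second case $M(z',z)=M(z',b_j)=1$. So $z$ and $z'$ are not adjacent, and the coloring is proper.

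The nodes $S$ witnessing that $H^*$ is attainable therefore have $\alpha(G[S])\ge(1/q-o(1))|S|$. By (9), they have size $\Omega(np^{t^*})=\Omega(p^{-(q+2)/3})$. They satisfy (b), a contradiction. This proves Proposition 3 and Theorem 1. ∎

## 4. Minrank three: proof of Theorem 2

We may assume that $\varepsilon\le0.01$ and that $n$ is large. Put
$$\beta=2/\kappa_3=0.64075\ldots,\qquad f=f_0+\varepsilon,$$
$$K=n^f,\qquad \Psi=n/K^2=n^{\beta-2\varepsilon},\qquad d=\lceil n^\beta\rceil,\qquad\theta=n^{1/3}.$$
Note that $h_{\kappa_3}(\beta)=(1+\beta)/2=1-f_0$. Given a representation, we write $(u_x,v_x)$ for the label of a vertex $x$.

### 4.1 Progress

Following Blum [B], say that we *make progress* if we find either:

1. a nonempty independent set $I$ with $|N(I)|\le2K|I|$; or
2. two distinct vertices that have equal labels in every 3-representation.

Any independent set of size at least $n/(2K)$ is progress of the first kind.

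It suffices to make progress in every large 3-representable graph. To see this, color in rounds. In a round on an $n$-vertex graph, repeatedly make progress in a working copy until at most $n/2$ of its vertices remain.

After progress of the first kind, add $I$ to the current color class and delete $I\cup N(I)$ from the copy. After progress of the second kind, abandon the round and identify the two vertices in the graph itself. This preserves representability, since a representation of the graph restricts to one of the copy. A coloring of the new graph lifts to the old one.

Each round thus either removes a vertex without using a color, or colors $\Omega(n^{1-f})$ vertices with one color. The total number of colors is $O(n^f)$.

The next lemma replaces Blum's test for monochromatic sets.

**Lemma 8 (testing a set).** Given $Z\subseteq V(G)$ with $|Z|\ge\Psi$, in polynomial time we either make progress or certify that, in every 3-representation, neither $u$ nor $v$ is constant on $Z$.

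*Proof.* If $u$ is constant on $Z$, then $Z$ is independent and the vectors $v_y$, $y\in N(Z)$, lie in a plane. So $G[N(Z)]$ is 2-representable. It is then bipartite, because in dimension 2 each label has exactly one adjacent label. The same holds if $v$ is constant on $Z$.

We therefore have the certificate unless $Z$ is independent and $G[N(Z)]$ is bipartite. In that case, if $|N(Z)|\le K|Z|$, then $Z$ is progress. Otherwise $|N(Z)|>n/K$, and the larger side of $G[N(Z)]$ is progress. ∎

### 4.2 The sparse case

We $d$-saturate $G$, obtaining $F$ and $U$. Suppose $|U|\ge n/\log n$. Then $G[U]$ has maximum degree at most $|U|^{\beta'}$ for any fixed $\beta'>\beta$. For $\beta'$ close enough to $\beta$, Facts A and B give an independent set of size at least $n^{1-f}$, which is progress.

From now on, all but $o(n)$ vertices have $F$-degree exactly $d$.

### 4.3 Second neighborhoods

For vertices $r,z$, possibly equal, let $c_r(z)=|N_F(r)\cap N_F(z)|$. Write $c_r(Z)=\sum_{z\in Z}c_r(z)$, so that $c_r(V(G))\le d^2$.

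**Lemma 9.** There are a vertex $r$ and an independent set $I$ of $G$ with $c_r(I)\ge(4/9-o(1))d^2$.

*Proof.* Fix a representation. For each vertex $r$ define
$$A_r=\{z:u_z=u_r\text{ or }v_z=v_r\},\qquad E_r=\{z:u_z=u_r\text{ and }v_z=v_r\},$$
$$B_r=\{z:\langle u_z,v_r\rangle\ne\langle u_r,v_z\rangle\}.$$
The set $A_r$ is independent: for any $z,z'\in A_r$, at least one of $\langle u_z,v_{z'}\rangle$ and $\langle u_{z'},v_z\rangle$ equals 1. Also, no edge joins $E_r$ to $B_r$.

We claim that $G[B_r]$ is bipartite. The pairing between the plane orthogonal to $v_r$ and the plane orthogonal to $u_r$ is nondegenerate. Name their nonzero vectors $\bar u_i$ and $\bar v_j$ respectively, for $i,j\in\mathbb Z_3$, so that $\langle\bar u_i,\bar v_j\rangle=0$ exactly when $i=j$. The labels in $B_r$ have the form
$$(s u_r+\bar u_i,\ (1-s)v_r+\bar v_j),\qquad s\in\{0,1\},\quad i\ne j.$$
Consider two adjacent labels with parameters $(s,i,j)$ and $(s',i',j')$.

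- If $s=s'$, then $(i',j')=(j,i)$.
- If $s=1$ and $s'=0$, then $i'=j$ and $j'\notin\{i,j\}$. Hence $j'-i'=j-i$ in $\mathbb Z_3$.

So $(-1)^s(j-i)\in\mathbb Z_3\setminus\{0\}$ changes sign along every edge. This proves the claim.

The maximum $c_r$-weight of an independent set is thus at least $c_r(A_r)$ and at least $c_r(E_r)+c_r(B_r)/2$. In particular it is at least
$$\omega_r=\tfrac23c_r(A_r)+\tfrac13c_r(E_r)+\tfrac16c_r(B_r).$$

We compute $\sum_r\omega_r$ by grouping the walks $r,y,z$ in $F$ by their middle vertex $y$. In the coordinates above, now centered at $y$, the neighbors of $y$ have labels $(\bar u_i,\bar v_j)$ with $i\neq j$. Arrange these six labels in the cyclic order
$$01,\ 02,\ 12,\ 10,\ 20,\ 21.$$
A walk contributes $1,\frac23,\frac16,0$ when the labels of $r$ and $z$ are at cyclic distance $0,1,2,3$, respectively.

Let $x_j$, $j\in\mathbb Z_6$, count the $F$-neighbors of $y$ with the $j$th label. By Cauchy–Schwarz, the contribution of $y$ is
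$$\frac16\sum_{j\in\mathbb Z_6}(x_{j-1}+2x_j+x_{j+1})^2\ \ge\ \frac1{36}\Big(4\sum_jx_j\Big)^2=\frac49\deg_F(y)^2 .$$
Summing over $y$ and averaging over $r$ proves the lemma. ∎

Let $T_r=\{z:c_r(z)\ge\theta\}$.

**Lemma 10.** If $c_r(T_r)<d^2/\log n$ for every $r$, we can make progress.

*Proof.* For integers $1\le j<\theta$, put $Z_{r,j}=\{z:j\le c_r(z)<\theta\}$. With $r$ and $I$ from Lemma 9,
$$\sum_j|Z_{r,j}|\le d^2,\qquad\sum_j|Z_{r,j}\cap I|\ge(4/9-o(1))d^2 .$$
The sets of size less than $d^2/(\theta\log n)$ contribute $o(d^2)$ to these sums. So some $Z=Z_{r,j}$ satisfies
$$|Z|\ge n^{2\beta-1/3-o(1)},\qquad\alpha(G[Z])\ge(4/9-o(1))|Z|.$$

We apply the following reduction from [AK] to every $Z_{r,j}$. Solve the semidefinite program that maximizes $\sum_{z\in Z}a_z$ subject to
$$\|w_0\|=1,\qquad a_z=\|w_z\|^2=\langle w_0,w_z\rangle,\qquad\langle w_z,w_{z'}\rangle=0\text{ on edges}.$$
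Its value is at least $\alpha(G[Z])$, and $0\le a_z\le1$. For the set $Z$ above, $\Omega(|Z|)$ vertices therefore have $a_z\ge2/5$.

Among these vertices, those with $a_z=1$ are isolated. For the others, project $w_z$ orthogonally to $w_0$ and normalize. On an edge $zz'$ the resulting inner product is
$$-\sqrt{\frac{a_za_{z'}}{(1-a_z)(1-a_{z'})}}\le-\frac23 .$$
We obtain a vector $5/2$-coloring of $\Omega(|Z|)$ vertices.

Since $h_{5/2}(1)=8/9$, Fact B gives an independent set of size $|Z|^{8/9-o(1)}$. This is progress, because $\frac89(2\beta-\frac13)>0.84>1-f_0$. ∎

### 4.4 The remaining dense case

Fix a vertex $r$ with $c_r(T_r)\ge d^2/\log n$. For $S\subseteq N_F(r)$ and $T\subseteq V(G)$, consider the bipartite graph of $F$-edges between disjoint copies of $S$ and $T$. Write $N_S$ and $N_T$ for neighborhoods in this graph.

Call $(S,T)$ a *$(\Delta,D)$-pair* if both sets are nonempty, every vertex of $S$ has degree at least $\Delta$, and every vertex of $T$ has degree at least $D$.

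A bipartite graph on $(S,T)$ with $E>0$ edges can be *pruned* to an $\big(\frac E{2|S|},\frac E{2|T|}\big)$-pair. Indeed, repeatedly deleting vertices whose degrees are below these fixed thresholds removes fewer than $E$ edges.

The next lemma adapts the cut-or-color procedure of [KT]. We run its deductions separately for $u$ and for $v$.

**Lemma 11.** Given a $(\Psi,2)$-pair $(S,T)$, in polynomial time we either make progress or find $X\subsetneq S$ and $Y\subseteq T$ such that:

1. $X\supseteq N_S(t_0)$ for some $t_0\in T$, and $N_T(X)\subseteq Y$;
2. $|N_T(s)\cap Y|<\Psi$ for every $s\in S\setminus X$;
3. $|N_T(N_S(t))\cap Y|<\Psi$ for every $t\in T\setminus Y$.

*Proof.* First test $T$ with Lemma 8. Then, for each $t_0\in T$, start with $X=N_S(t_0)$ and $Y=\emptyset$. Apply the following rules until nothing changes.

- Add $N_T(X)$ to $Y$.
- If some $s\in S\setminus X$ has $Z=N_T(s)\cap Y$ of size at least $\Psi$, test $Z$ and add $s$ to $X$.
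- If some $t\in T\setminus Y$ has $Z=N_T(N_S(t))\cap Y$ of size at least $\Psi$, test $Z$ and add $t$ to $Y$.

We are done if a test makes progress, or if some $t_0$ ends with $X\ne S$. Suppose neither happens, and consider any 3-representation.

Since $T$ was tested, some $t_0\in T$ has $v_{t_0}\ne v_r$. Let $c$ be the unique nonzero vector orthogonal to both $v_r$ and $v_{t_0}$. We claim that the run from $t_0$ maintains
$$u_s=c\quad(s\in X),\qquad\langle c,v_y\rangle=0\quad(y\in Y).$$
This holds initially, and the first rule preserves it.

In the other two rules, the tested set $Z\subseteq Y$ contains a vertex $y$ with $v_y\ne v_r$. Every $s\in N_S(y)$ has $u_s=c$, because both $u_s$ and $c$ are nonzero and orthogonal to $v_r$ and $v_y$. This justifies the second rule. In the third rule, $t$ is adjacent to such a vertex $s$, so $\langle c,v_t\rangle=0$.

The run ends with $X=S$, so $u$ is constant on $S$. The symmetric argument, starting from a vertex $t_0$ with $u_{t_0}\ne u_r$, shows that $v$ is constant on $S$. Since $|S|\ge2$, any two vertices of $S$ give progress of the second kind. ∎

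Put $\ell=\lceil\log n\rceil+1$. The first case in the next proof uses the side cuts of [KTY].

**Lemma 12.** Suppose we are given a $(\Delta,D)$-pair $(S,T)$ and a number $R\ge1$ with
$$\Delta\ge32\ell^2\Psi,\qquad D\ge4,\qquad|T|\le\Psi R^2.$$
In polynomial time we either make progress or find a $(\Delta/(8\ell),D/R)$-pair whose second set has size at most $\Psi R$.

*Proof.* Put $\Delta_1=\Delta/(4\ell)\ge\Psi$ and $D_1=D/(4\ell)$. It suffices to find $S'\subseteq S$ and $T'\subseteq T$ such that
$$|S'|\ge D_1,\qquad|T'|\le\Psi R,\qquad|N_{T'}(s)|\ge\Delta_1\ \text{ for all }s\in S'.\tag{10}$$
Pruning then gives minimum degrees at least $\Delta_1/2$ and $\Delta_1D_1/(2\Psi R)\ge D/R$.

We repeatedly shrink $(S,T)$. After $j\le\ell$ steps it will be a $(\Delta-j\Delta_1,\ D-2jD_1)$-pair, and hence a $(\Delta/2,D/2)$-pair.

In each step, apply Lemma 11. Unless it makes progress, define
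$$Y^*=\{y\in Y:|N_S(y)\setminus X|\ge D_1\},\qquad X^*=\{s\in X:|N_T(s)\cap Y^*|\ge\Delta_1\}.$$

*Case 1: $|Y^*|>\Psi R$.* By property 3 and double counting,
$$\sum_{y\in Y^*}|N_T(N_S(y))\setminus Y|\le\Psi|T|\le\Psi^2R^2 .$$
Choose $y\in Y^*$ whose summand is at most $\Psi R$. Put $S'=N_S(y)\setminus X$ and $T'=N_T(N_S(y))\setminus Y$. By property 2, each vertex of $S'$ has at least $\Delta/2-\Psi\ge\Delta_1$ neighbors in $T'$. Thus (10) holds.

*Case 2: $|Y^*|\le\Psi R$ and $|X^*|\ge D_1$.* Then $(X^*,Y^*)$ satisfies (10).

*Case 3: neither case applies,* so $|X^*|<D_1$. Consider
$$(X\setminus X^*,\ Y\setminus Y^*)\qquad\text{and}\qquad(S\setminus X,\ T\setminus Y).$$
Both have a nonempty first set, since $|X|\ge D/2>D_1$ and $X\ne S$.

In the former, $N_T(X)\subseteq Y$ shows that degrees on the first side drop by at most $\Delta_1$. Degrees on the second side drop by at most $D_1+|X^*|\le2D_1$. In the latter, degrees on the first side drop by at most $\Psi\le\Delta_1$, and degrees on the second side do not drop.

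Both are therefore pairs with the required parameters. Their second sets are disjoint, and we continue with the pair whose second set is smaller.

Case 3 at least halves $|T|$ and leaves $T$ nonempty. It cannot occur $\ell$ times, so the procedure ends with progress or with (10). ∎

**Completing the proof.** The bipartite graph on $(N_F(r),T_r)$ has at least $\max(d^2/\log n,\ \theta|T_r|)$ edges. Also $|N_F(r)|\le d$ and $|T_r|\le d^2/\theta$. Pruning gives a $(d/(2\log n),\theta/2)$-pair whose second set has size at most $\Psi R_0$, where
$$R_0=\frac{d^2}{\theta\Psi}\in[1,n].$$

Fix a constant $J$ with $2^{-J}\le\varepsilon$. Apply Lemma 12 successively with $R=R_0^{1/2},R_0^{1/4},\dots,R_0^{2^{-J}}$. Its degree hypotheses hold throughout:

- The first degree parameter remains at least $d/\operatorname{polylog}n=\Psi n^{2\varepsilon-o(1)}$.
- The second remains at least $\theta/(2R_0)=\Omega(n^{2/3-\beta-2\varepsilon})$, which tends to infinity.

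If none of these applications makes progress, the final pair has $|T|\le\Psi n^\varepsilon$. But each vertex of its nonempty first set has at least $\Psi n^{2\varepsilon-o(1)}$ neighbors in $T$, which is impossible. So we always make progress, and Theorem 2 follows. ∎
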